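# Quantization with separation of variables on all compact pseudo-Kähler manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karabegov represented the star product with separation of variables of a pseudo-Kähler flag manifold on the sheaf cohomology of the quantum line bundle. We extend this, modulo $O(k^{-\infty})$, to all smooth functions on every prequantized compact pseudo-Kähler manifold. We construct a canonical positive definite inner product on $H^q(M,L^k)$ by a contour integral in $M\times\overline M$. The associated Toeplitz operators form an asymptotically irreducible quantization whose star product is given by the Karabegov–Schlichenmaier formula in every signature. In mixed signature, the usual Toeplitz operators on harmonic forms cannot have this product.

## 1. Introduction

### 1.1. Setting

Let $M$ be a compact connected complex manifold of dimension $n\ge1$, not assumed to be Kähler. Let $L,E$ be Hermitian holomorphic line bundles, with local holomorphic frames of squared norms $e^{-\Phi},e^{-\Psi}$. Let $\mu$ be a smooth positive volume form, locally $\mu=m\,i^{n^2}dz\wedge d\bar z$ with $dz=dz^1\wedge\dots\wedge dz^n$. Put
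$$\omega=i\partial\bar\partial\Phi,\qquad \omega_E=i\partial\bar\partial\Psi,\qquad \omega_\mu=i\partial\bar\partial\log m .$$
Our only hypothesis is that the Levi form $\ell=(\Phi_{j\bar l})$ is nondegenerate. Let $q$ be its number of negative eigenvalues. For large integers $k$ put
$$F_k=L^k\otimes E,\qquad \varphi_k=k\Phi+\Psi,\qquad \mathcal H_k=H^q(M,F_k).$$

Let $\star$ be the star product with separation of variables on $C^\infty(M)[[\nu]]$ with Karabegov form $\omega+\nu\omega_E$. By [K1] and [K2, Theorem 2], it is given by bidifferential operators and has the following characterization. On a chart, the operators $\mathsf L_f:g\mapsto f\star g$ are exactly the formal differential operators commuting with all
$$\bar z^l\quad\text{and}\quad \nu\partial_{\bar l}+\Phi_{\bar l}+\nu\Psi_{\bar l}.\tag{1}$$

Primes refer to the dual data $L'=L^*$ and $E'=K_M\otimes E^*$, with $\Phi'=-\Phi$ and $\Psi'=\log m-\Psi$. Thus $\mathcal H_k'=H^{n-q}(M,F_k')$ is the Serre dual of $\mathcal H_k$, and $\star'$ has Karabegov form
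$$-\omega+\nu(\omega_\mu-\omega_E).$$

### 1.2. Previous results

*Homogeneous manifolds.* Karabegov [K2] treated flag manifolds of a compact semisimple group $K$, with invariant data and $K$-finite functions. There $\star$ is rational in $\nu$, and at $\nu=1/k$ it acts irreducibly on $\mathcal H_k$ through holomorphic differential operators. He also proved a trace formula, and showed for $q=0$ that Serre duality produces the Toeplitz quantization. For further results on coadjoint orbits see [K3, AL, Sc].

*Kähler manifolds.* For $q=0$, Berezin–Toeplitz quantization was established in [BMS, S]. Karabegov and Schlichenmaier [KS] identified its star product as the opposite of $\star'$, for trivial $E$ and $\mu=\omega^n/n!$. Chan, Leung, Li and Yau [CLLY] showed that Toeplitz operators are asymptotic to series of differential operators.

*Mixed signature.* The known construction chooses an auxiliary positive metric on $M$ and compresses multiplication operators to harmonic forms. It is due to Ma and Marinescu [MM2, §8.2] and was developed in [HM, GH, G]. The underlying kernel expansions are in [MM1, BS]. For $0<q<n$ its star product never has separation of variables (Proposition 7 below), so it does not extend [K2] or [KS].

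Fedosov [F, Ch. 7] constructs asymptotic operator representations on symplectic manifolds, but these do not involve a complex structure or sheaf cohomology.

### 1.3. The new result

We write $\|\cdot\|$ for the $L^2$ norm defined by some Hermitian metric on $M$, and for the quotient norm on $\mathcal H_k$. Another metric changes these norms by factors bounded uniformly in $k$. For sequences of operators, sesquilinear forms or numbers, $\equiv$ means that the difference has norm $O(k^{-N})$ for every $N$. Formal series are evaluated at $\nu=1/k$ by asymptotic summation, which is well defined up to $\equiv$.

Give $X=M\times\overline M$ the holomorphic coordinates $(z,\bar w)$. Its diagonal $\Delta$ is maximally totally real. Hence any smooth section over $\Delta$ of a holomorphic bundle on $X$ has an *almost holomorphic extension*: one whose $\bar\partial$ is flat, that is, vanishes to infinite order on $\Delta$. Its jet of any order at a point of $\Delta$ is determined by the jet of the same order of the original section.

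Extend the metrics of $L$ and $E$ in this way to pairings $\tilde h_L,\tilde h_E$ between the fibres at $z$ and $w$. Put $\tilde h_k=\tilde h_L^k\tilde h_E$, which is locally $e^{-k\tilde\Phi-\tilde\Psi}$. A top-degree form $\rho=a\,dz\wedge d\bar z$ on $M$ extends likewise to $\tilde\rho=\tilde a\,dz\wedge d\bar w$.

Let $V\subset TM$ be a smooth complex subbundle of rank $q$ on which $\ell$ is negative definite. A *contour* is a smooth map $\gamma=(\gamma_1,\gamma_2)$ from a neighbourhood of the zero section of $V$ to $X$ such that
$$\gamma(x,0)=(x,x),\qquad \tfrac{d}{dt}\big|_{0}\gamma_2(x,t\xi)-\tfrac{d}{dt}\big|_{0}\gamma_1(x,t\xi)=\xi .$$
We restrict it to a sufficiently small disc bundle $V_\epsilon$, with the complex orientation. For $F_k$-valued $(0,q)$-forms $u,v$ define
$$B_k(\rho)(u,v)=(-i)^{q^2}\Big(\frac{k}{2\pi}\Big)^q\int_{V_\epsilon}\gamma^*\Big(\tilde h_k\,\tilde\rho\wedge\overline{v(w)}\wedge u(z)\Big).\tag{2}$$
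For $q=0$ this is $\int_M h_k(u,v)\rho$.

Finally, write $\mathsf L_f=\sum\nu^rA_r$. Let
$$D_f^N=e^{\varphi_k}\Big(\sum_{r\le N}k^{-r}A_r\Big)e^{-\varphi_k}$$
act on the coefficients of $F_k$-valued $(0,*)$-forms in holomorphic frames and coordinates. Transposition defines $\mathsf L_f^t$ on top-degree forms. Put $\beta f=(\mathsf L_f^t\mu)/\mu$. Then $\beta=1+O(\nu)$ is invertible.

**Theorem.**

**(a) Hilbert space.** *Evaluate (2) on harmonic representatives. Up to $\equiv$, the resulting form on $\mathcal H_k$ is independent of the metric on $M$, the contour and the extensions. For large $k$ there is an inner product $\langle\cdot,\cdot\rangle_k\equiv B_k(\mu)$ whose norm is uniformly equivalent to $\|\cdot\|$.*

**(b) Toeplitz quantization.** *For $f\in C^\infty(M)$ define $T_k(f)$ by $\langle T_k(f)u,v\rangle_k=B_k(f\mu)(u,v)$. With respect to $\langle\cdot,\cdot\rangle_k$,*
$$T_k(1)\equiv1,\qquad T_k(f)^*\equiv T_k(\bar f),\qquad \|T_k(f)\|=\sup|f|+O(k^{-1/2}),$$
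$$T_k(f)T_k(g)\equiv T_k(g\star' f).$$

**(c) Covariant quantization.** *For $f\in C^\infty(M)[[\nu]]$ there are uniformly bounded operators $Q_k(f)$ on $\mathcal H_k$, unique up to $\equiv$, such that for every $N$ and all smooth $\bar\partial$-closed $(0,q)$-forms $u,u_1$,*
$$\big\|[u_1]-Q_k(f)[u]\big\|\le C_N\big(\|u_1-D_f^Nu\|+k^{-N/2}\|u\|\big).\tag{3}$$
*In particular they are independent of the metric on $M$, up to $\equiv$. They satisfy*
$$Q_k(f)Q_k(g)\equiv Q_k(f\star g),\qquad Q_k(f)\equiv T_k(\beta f).$$
*If $\mathsf L_f$ is polynomial in $\nu$, then $D_f^N$ is a holomorphic differential operator for large $N$, and $Q_k(f)$ can be taken to be the map it induces on cohomology. On such symbols the representation is exact.*

**(d) Serre duality.** $T_k(f)\equiv Q_k'(f)^t$.

**(e) Trace.** *$\operatorname{tr}Q_k(f)\equiv\tau(f)|_{\nu=1/k}\,\dim\mathcal H_k$, where $\tau$ is the unique $\mathbb C[[\nu]]$-linear trace of $\star$ with $\tau(1)=1$.*

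**(f) Irreducibility.** *If a bounded sequence $S_k\in\operatorname{End}\mathcal H_k$ satisfies $[S_k,T_k(f)]\equiv0$ for all $f$, then $S_k\equiv c_k\,\mathrm{Id}$ for some scalars $c_k$. Consequently, up to scalars and $\equiv$, the inner product in (a) is the only uniformly bounded one for which $T_k(f)$ and $T_k(\bar f)$ are adjoint modulo $\equiv$.*

For $q=0$, the product formula in (b) is the theorem of [KS]. On flag manifolds, $Q_k$ extends Karabegov's representation from $K$-finite to all smooth functions (§7). To our knowledge the pairing (2) is new for $q>0$, and so is the theorem in mixed signature without homogeneity. For general smooth symbols the identities are asymptotic; we do not claim that the star product converges.

The operators $D_f^N$ come from reversing Karabegov's pushforward [K2, §4]. For $q=0$, operators of this kind are combined with $\bar\partial$-estimates in [CLLY]. Formula (2) is inspired by Sjöstrand's good contours [Sj] and by the scalar product of twistor theory [EG].

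## 2. Analytic input

Fix a Hermitian metric on $M$ for which $\ell$ has eigenvalues $\pm1$. To obtain one, multiply any metric by the absolute value of the endomorphism representing $\ell$. Each $T_xM$ then has linear coordinates with
$$|Z|^2=\sum_j|Z_j|^2,\qquad \ell(Z,Z)=-\sum_{j\le q}|Z_j|^2+\sum_{j>q}|Z_j|^2 .$$
Let $W$ be the negative eigenbundle. Normalize the pointwise inner product $(\cdot,\cdot)$ so that the forms $d\bar Z_J$ are orthonormal. Let $p_x$ be the projection onto multiples of $d\bar Z_1\wedge\dots\wedge d\bar Z_q$.

Let $\Pi=\Pi_k$ be the projection onto harmonic forms, with kernel $\Pi_k(x,y)$ relative to Riemannian volume. Let $\nabla$ be the Chern connection of $F_k$, tensored with the fixed unitary connection on $\Lambda^{0,*}$ used in [MM1, §1.4].

We use the following results of Ma and Marinescu [MM1, §§1.3–1.4, Theorems 1.5 and 1.7].

**(A1)** For large $k$, harmonic forms occur only in degree $q$, and the nonzero spectrum of the Kodaira Laplacian $\Box$ lies in $[ck,\infty)$ with $c>0$. Thus $G=\bar\partial^*\Box^{-1}(1-\Pi)$ is uniformly bounded, and
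$$1-\Pi=\bar\partial G+G\bar\partial .$$

**(A2)** For all $j,N$,
$$|\nabla_x^j\Pi_k(x,y)|\le C_{j,N}\,k^{n+j/2}\big(1+\sqrt k\,d(x,y)\big)^{-N}.$$

**(A3)** Trivialize the bundles by parallel transport along geodesics from $x$. Uniformly in $x$ and in small $Z,Z'$,
$$\Pi_k(\exp_xZ,\exp_xZ')=\mathcal P_k(Z,Z')\,p_x+O\Big(k^{n-\frac12}(1+\sqrt k|Z|+\sqrt k|Z'|)^{N_0}e^{-c\sqrt k|Z-Z'|}\Big)+O(k^{-\infty})$$
for some $N_0$, where
$$\mathcal P_k(Z,Z')=\Big(\frac k\pi\Big)^n\exp k\Big(-\frac{|Z|^2+|Z'|^2}2+\sum_{j\le q}\bar Z_jZ'_j+\sum_{j>q}Z_j\bar Z'_j\Big).$$

Estimate (A2) combines their off-diagonal decay with the differentiated expansion at $Z=0$. At that point the connection form vanishes, so $\nabla^j$ is a combination of terms $k^s\partial_Z^\alpha$ with $2s+|\alpha|\le j$.

We identify $\mathcal H_k$ with the harmonic forms. Say that a family of differential operators has *weight* $\le t$ if it is a finite sum of terms
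$$k^s\,b\,\nabla_{Y_1}\cdots\nabla_{Y_j},\qquad s+j/2\le t,$$
where the vector fields $Y_i$ and the endomorphism $b$ of $\Lambda^{0,*}$ are independent of $k$. Weights add under composition and are preserved by formal adjoints. By (A2) and Schur's test,
$$R\text{ has weight}\le t\quad\Longrightarrow\quad\|R\Pi\|+\|\Pi R\|=O(k^t).\tag{4}$$

## 3. The covariant quantization

**Lemma 1.** *The operator $D_f^N$ is globally defined. Its $r$-th term has weight $\le-r/2$, and $[\bar\partial,D_f^N]$ has weight $\le-N/2$.*

*Proof.* Since $A_r$ commutes with the $\bar z^l$, it contains only the derivatives $\partial_j=\partial/\partial z^j$. If $u_J$ are the coefficients of an $F_k$-valued form, the functions $e^{-\varphi_k}u_J$ transform by antiholomorphic matrices under changes of frame and coordinates. These matrices commute with $A_r$, so $D_f^N$ is global.

Commutation with the second operator in (1) gives
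$$[\Phi_{\bar l},A_r]=-[\partial_{\bar l}+\Psi_{\bar l},A_{r-1}],\qquad A_{-1}=0.\tag{5}$$
Suppose $A_r$ has order $d\ge1$ and principal symbol $a(z,\zeta)$. The symbol of order $d-1$ of $[A_r,\Phi_{\bar l}]$ is $\sum_j\Phi_{j\bar l}\,\partial a/\partial\zeta_j$. By nondegeneracy, it is nonzero for some $l$. Induction using (5) now shows that $A_r$ has order at most $r$. Since $e^{\varphi_k}\partial_je^{-\varphi_k}$ differs from $\nabla_{\partial_j}$ by an endomorphism independent of $k$, the $r$-th term has weight $\le-r/2$.

Finally, $e^{-\varphi_k}\bar\partial e^{\varphi_k}=\sum_l d\bar z^l\wedge(\partial_{\bar l}+k\Phi_{\bar l}+\Psi_{\bar l})$. By (5) the commutator telescopes to
$$[\bar\partial,D_f^N]=k^{-N}\sum_ld\bar z^l\wedge e^{\varphi_k}[\partial_{\bar l}+\Psi_{\bar l},A_N]e^{-\varphi_k}.$$
The bracket contains only derivatives $\partial_j$ and has order at most $N$. ∎

**Proposition 2.** *All assertions of (c) that do not involve $T_k$ hold.*

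*Proof.* By Lemma 1 and (4), $\Pi(D_f^N-D_f^{N-1})\Pi=O(k^{-N/2})$. Letting $N$ grow sufficiently slowly with $k$, we obtain uniformly bounded operators with
$$Q_k(f)=\Pi D_f^N\Pi+O(k^{-N/2})\quad\text{for every }N.$$
Modulo $\equiv$, they are linear in $f$, with $Q_k(1)\equiv1$ and $Q_k(\nu f)\equiv k^{-1}Q_k(f)$.

If $u$ is closed, then $u=\Pi u+\bar\partial Gu$. Since $\Pi\bar\partial=0$,
$$\Pi u_1-\Pi D_f^N\Pi u=\Pi(u_1-D_f^Nu)+\Pi[D_f^N,\bar\partial]Gu .$$
Lemma 1 and (4) give (3).

For harmonic $u$, put
$$u^N=D_f^Nu-G[\bar\partial,D_f^N]u=\Pi D_f^Nu+\bar\partial GD_f^Nu.$$
Then
$$\bar\partial u^N=0,\qquad \|u^N-D_f^Nu\|+\big\|[u^N]-Q_k(f)u\big\|\le C_Nk^{-N/2}\|u\|.\tag{6}$$
Taking $u_1=u^N$ shows that (3) determines $Q_k(f)$ up to $\equiv$.

Since $\mathsf L_f\mathsf L_g=\mathsf L_{f\star g}$, the operator $D_f^ND_g^N-D^N_{f\star g}$ has weight $\le-N/2$. Moreover, (A1) and (4) give
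$$\Pi D_f^N(1-\Pi)D_g^N\Pi=\Pi[D_f^N,\bar\partial]\,G\,D_g^N\Pi+\Pi D_f^N\,G\,[\bar\partial,D_g^N]\Pi=O(k^{-N/2}).$$
As $N$ is arbitrary, $Q_k(f)Q_k(g)\equiv Q_k(f\star g)$.

If $\mathsf L_f$ is polynomial in $\nu$, then for large $N$ the operator $D_f^N$ is independent of $N$ and commutes with $\bar\partial$. Its coefficients in a holomorphic frame are therefore holomorphic, and $\Pi D_f^N\Pi$ is the induced map on cohomology. Such maps compose exactly. ∎

The next lemma says that near each point $\mathsf L_f$ is approximated, to any order, by a local holomorphic differential operator. Put $Y_j=\nu\partial_j+\Phi_j+\nu\Psi_j$. At $\nu=1/k$ we have $e^{\varphi_k}Y_je^{-\varphi_k}=k^{-1}\partial_j$.

**Lemma 3.** *Fix $f$, $N$ and a compact subset of a chart. For each $y$ in that subset there is a polynomial $P=\sum\nu^rP_r$ in $\nu,z^j,Y_j$ such that, for $r\le N$, the coefficients of $A_r-P_r$ are $O(|z-y|^{2N})$. The degree and coefficients of the polynomial, and the implied constants, are bounded uniformly in $y$. Each $P_r$ has order at most $r$.*

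*Proof.* The operators $z^j,Y_j$ commute with (1). So any such polynomial is $\mathsf L_p$ with $p=P1$. We have
$$(z-y)^\alpha\big(Y-\Phi_z(y)\big)^\delta\,1=(z-y)^\alpha\big(\Phi_z-\Phi_z(y)\big)^\delta+O(\nu).$$
By nondegeneracy, the $dz^j,d\Phi_j$ form a basis of the complexified cotangent space. Hence the leading terms above with $|\alpha|+|\delta|\le J$ form a basis of the $J$-jets at $y$, depending smoothly on $y$.

Solving successively in powers of $\nu$, choose $P$, with coefficients smooth in $y$, so that $f-p$ has zero $J$-jet at $y$ modulo $\nu^{N+1}$. Now $\mathsf L_f-P=\mathsf L_{f-p}$ and $\star$ is bidifferential, so a sufficiently large $J$ gives the required vanishing. The order bound holds because each derivative in $P$ carries a factor $\nu$. ∎

## 4. The inner product

Choose coordinates centred at $x$ and a frame of $L$ with $\Phi(z)=\ell_x(z,z)+O(|z|^3)$. Then $\tilde\Phi(z,w)=\ell_x(z,w)+O(|z|^3+|w|^3)$, so
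$$\log|\tilde h_L|^2=\Phi(z)+\Phi(w)-2\operatorname{Re}\tilde\Phi=\ell_x(z-w,z-w)+O(|z|^3+|w|^3).$$
On a contour with small $\epsilon$ we therefore have
$$|\tilde h_k(\gamma(x,\xi))|\le Ce^{-ck|\xi|^2}.$$

In a local trivialization of $V$, the maps $x\mapsto\gamma_i(x,\xi)$ are $C^1$-close to the identity for fixed small $\xi$. Cauchy–Schwarz in $x$ gives
$$k^q\iint|\xi|^Ne^{-ck|\xi|^2}\,|u(\gamma_1)|\,|v(\gamma_2)|\,dx\,d\xi\le C_Nk^{-N/2}\|u\|\|v\|.\tag{7}$$
In particular, $B_k(\rho)$ is uniformly bounded on $L^2$.

Call a term *negligible* if it is $O(k^{-N})\|u\|\|v\|$ for all $N$. By (7), an integral of this type that contains a factor flat on $\Delta$ is negligible. The same Cauchy–Schwarz argument shows that integrals over regions, or sphere bundles, where $|\xi|$ is bounded below are negligible.

**Lemma 4.** *Let $u,v$ be $\bar\partial$-closed. Up to negligible terms, $B_k(\rho)(u,v)$ is independent of the extensions and the contour, and equals both $B_k(\rho)(\Pi u,\Pi v)$ and $\overline{B_k(\bar\rho)(v,u)}$.*

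*Proof.* Two extensions differ by a flat section, which gives independence of the extensions. Shrinking the disc bundle also has negligible effect.

The form $\Theta=\tilde h_k\tilde\rho\wedge\overline{v(w)}\wedge u(z)$ has type $(2n,2q)$ on $X$. Therefore
$$d\Theta=\bar\partial(\tilde h_k\tilde\rho)\wedge\overline{v(w)}\wedge u(z),$$
which contains a flat factor.

Every negative subbundle $V$ is the graph of a complex linear strict contraction $W\to W^\perp$. So we may parametrize any two contours by $W$. Write their components as $\exp_x$ of tangent vectors and interpolate linearly. Strict contractions form a convex set, so this is a homotopy through contours, with uniform estimates for small $\epsilon$. By Stokes' theorem, the two integrals differ by an integral of $d\Theta$ and a term at $|\xi|=\epsilon$. Both are negligible.

Next, $u-\Pi u=\bar\partial Gu$ with $\|Gu\|\le C\|u\|$. Stokes' theorem for $\tilde h_k\tilde\rho\wedge\overline{v(w)}\wedge(Gu)(z)$ shows that $B_k(\rho)(u-\Pi u,v)$ is negligible. The second variable is treated in the same way.

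Finally let $\sigma(z,w)=(w,z)$. Pullback by $\sigma$ followed by conjugation takes $\tilde h_k$ and $\tilde\rho$ to almost holomorphic extensions of the metric and of $\bar\rho$. It takes $\overline{v(w)}\wedge u(z)$ to $(-1)^q\,\overline{u(w)}\wedge v(z)$. Conjugating $(-i)^{q^2}$ gives another factor $(-1)^q$. The map $(x,\xi)\mapsto\sigma\gamma(x,-\xi)$ is a contour, and $\xi\mapsto-\xi$ preserves orientation. This proves the last assertion. ∎

From now on we use the contour $\gamma(x,\xi)=(x,\exp_x\xi)$ with $\xi\in W_x$.

**Proposition 5.** *For harmonic $u,v$,*
$$B_k(\rho)(u,v)=\int_M(u,v)\,\rho+O(k^{-1/2})\|u\|\|v\|.$$

*Proof.* Use the trivialization of (A3) centred at $x$, and the normalized holomorphic frame $s$ chosen at the start of this section. The unit frame $e^{\Phi/2}s$ has connection form $\frac12(\bar\partial-\partial)\Phi$. Its integral along the geodesic from $x$ to $\exp_x\xi$ is $O(|\xi|^3)$. Since $\ell(\xi,\xi)=-|\xi|^2$, it follows that
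$$\tilde h_L(x,\exp_x\xi)=\exp\big(-\tfrac12|\xi|^2+O(|\xi|^3)\big).$$

At $\xi=0$ we have $dw^j=dz^j+d\xi^j$ for $j\le q$ and $dw^j=dz^j$ for $j>q$. So only the components of $u$ and $v$ with index $\{1,\dots,q\}$ contribute there, and
$$\gamma^*(\tilde\rho\wedge\bar v\wedge u)=(-1)^q(u,p_xv)\,\rho\wedge d\xi\wedge d\bar\xi .$$
Also $i^{q^2}d\xi\wedge d\bar\xi=2^qd\lambda$, where $d\lambda$ is Lebesgue measure on $W_x$.

Replace $\tilde h_L^k$ by $e^{-k|\xi|^2/2}$, and freeze the remaining smooth coefficients, which are independent of $k$, at $\xi=0$. The error in the factor multiplying $u$ and $v$ is $O\big((|\xi|+k|\xi|^3)e^{-ck|\xi|^2}\big)$. By (7),
$$B_k(\rho)(u,v)=\int_M(u,\mathcal Kv)\,\rho+O(k^{-1/2})\|u\|\|v\|,$$
where
$$\mathcal Kv(x)=\Big(\frac k\pi\Big)^q\int_{|\xi|\le\epsilon}e^{-k|\xi|^2/2}\,p_x\,v(\exp_x\xi)\,d\lambda(\xi).$$

It remains to show that $\|\mathcal K\Pi-\Pi\|=O(k^{-1/2})$. For $\xi\in W_x$,
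$$\mathcal P_k(\xi,Z')=\mathcal P_k(0,Z')\,e^{-k|\xi|^2/2}\,e^{k\sum_{j\le q}\bar\xi_jZ'_j}.$$
The mean value property gives
$$\Big(\frac k\pi\Big)^q\int_{|\xi|\le\epsilon}e^{-k|\xi|^2/2}\,\mathcal P_k(\xi,Z')\,d\lambda=\big(1+O(e^{-ck})\big)\mathcal P_k(0,Z').$$
Apply (A3) for $y$ near $x$, and (A2) otherwise. The kernel of $\mathcal K\Pi-\Pi$ is then bounded by $Ck^{n-1/2}(1+\sqrt k\,d(x,y))^{-2n-1}$. Schur's test completes the proof. ∎

**Proof of (a) and of the first line of (b).** Harmonic representatives for any other metric are closed and have norms uniformly comparable to those of their classes. So Lemma 4 gives the independence in (a).

Let $\langle\cdot,\cdot\rangle_k$ be the Hermitian part of $B_k(\mu)$. By Lemma 4 it is $\equiv B_k(\mu)$. By Proposition 5,
$$\langle u,u\rangle_k=\big(1+O(k^{-1/2})\big)\int_M|u|^2\mu .$$
This proves (a) and $T_k(1)\equiv1$. Lemma 4 gives $T_k(f)^*\equiv T_k(\bar f)$, and Proposition 5 gives $\|T_k(f)\|\le\sup|f|+O(k^{-1/2})$.

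For the lower bound, let $|f|$ attain its maximum at $y$. Take $u=\Pi_k(\cdot,y)\eta$, with $\eta$ a unit vector in the range of $p_y$. By (A3), $\|u\|^2=(\Pi_k(y,y)\eta,\eta)\ge ck^n$. By (A2), $\int|f-f(y)|\,|u|^2\mu\le Ck^{n-1/2}$. Hence $\langle T_k(f)u,u\rangle_k/\langle u,u\rangle_k=f(y)+O(k^{-1/2})$. ∎

## 5. The product formula and Serre duality

The main step is an integration by parts formula on the contour.

**Proposition 6.** *As forms on $\mathcal H_k$,*
$$B_k(\rho)\big(Q_k(f)u,v\big)\equiv B_k(\mathsf L_f^t\rho)(u,v).$$

*Proof.* Fix $N$. For harmonic $u,v$ put
$$\mathcal E(u,v)=B_k(\rho)(D_f^Nu,v)-\sum_{r\le N}k^{-r}B_k(A_r^t\rho)(u,v).$$
By (6), (7) and Lemma 4, the first term equals $B_k(\rho)(Q_k(f)u,v)+O(k^{-N/2})\|u\|\|v\|$. Since $N$ is arbitrary, it suffices to prove that $|\mathcal E(u,v)|\le C_Nk^{n-N/2}\|u\|\|v\|$.

We have $u=\int\Pi_k(\cdot,y)u(y)\,dy$. It is therefore enough to prove
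$$|\mathcal E(u_y,v)|\le C_Nk^{n-N/2}\|v\|\tag{8}$$
uniformly for $u_y=\Pi_k(\cdot,y)\eta$ with $|\eta|=1$.

We may assume that $y$ ranges over a compact subset of a chart $U$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ near that subset. Take $\epsilon$ so small that the part of the contour over $\operatorname{supp}\chi$ lies in $U\times U$. By (A2), $u_y$ and its covariant derivatives are $O(k^{-\infty})$ on the support of $1-\chi$. So we may insert $\chi(z)$ in all the integrals.

*Step 1: replace $D_f^N$ by a holomorphic operator.* Take $P$ from Lemma 3, and let $\mathsf P=e^{\varphi_k}Pe^{-\varphi_k}$ at $\nu=1/k$. This is a polynomial in $k^{-1}$, $z$ and $k^{-1}\partial_z$, with bounded degree and coefficients.

The terms of $\chi(D_f^N-\mathsf P)u_y$ with $r\le N$ are bounded by $Ck^{-r}|z-y|^{2N}\sum_{j\le r}|\nabla^ju_y|$. Those with $r>N$ are bounded by $Ck^{-r}\sum_{j\le r}|\nabla^ju_y|$. By (A2), both are $O(k^{n-N/2})$. By (7), we may replace $D_f^N$ by $\mathsf P$ in proving (8).

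*Step 2: integrate by parts.* Consider forms on $U\times U$ of the type
$$\Theta=(k^{-1}\partial_z)^\alpha\big(z^\kappa e^{-k\tilde\Phi-\tilde\Psi}\tilde a\big)\,dz\wedge d\bar w\wedge\overline{v(w)}\wedge(k^{-1}\partial_z)^\delta u_y(z).$$
The last factor is $\bar\partial$-closed. It obeys the bound (A2) with $j=0$, because $k^{-1}\partial_j$ differs from $k^{-1}\nabla_{\partial_j}$ by an endomorphism that is bounded with all its derivatives. The scalar factor is almost holomorphic. Hence $d\Theta$ contains a flat factor, as in Lemma 4.

The Lie derivative along $\partial/\partial z^j$ differentiates the coefficients of $\Theta$, and equals $d\iota_j\Theta+\iota_jd\Theta$. Multiply by $\chi(z)$ and integrate over the contour. The second term contains a flat factor. By Stokes' theorem, the first gives a term at $|\xi|=\epsilon$ and a term containing $d\chi$. All three contributions are $O(k^{-\infty})\|v\|$.

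We may therefore move the derivatives $k^{-1}\partial_j$, one at a time, from $u_y$ to the scalar factor. Up to $O(k^{-\infty})\|v\|$, this replaces $e^{-k\tilde\Phi-\tilde\Psi}\tilde a\cdot\mathsf Pu_y$ by $\mathsf P^t(e^{-k\tilde\Phi-\tilde\Psi}\tilde a)\cdot u_y$. Here the transpose is taken in the coordinates $z$.

*Step 3: identify the transpose.* We have
$$e^{k\tilde\Phi+\tilde\Psi}(-k^{-1}\partial_j)e^{-k\tilde\Phi-\tilde\Psi}=-k^{-1}\partial_j+\tilde\Phi_j+k^{-1}\tilde\Psi_j .$$
On almost holomorphic functions, restriction to $\Delta$ commutes with $\partial_j$. Under restriction this operator therefore becomes $Y_j^t$ at $\nu=1/k$. It follows that
$$\mathsf P^t\big(e^{-k\tilde\Phi-\tilde\Psi}\tilde a\big)=e^{-k\tilde\Phi-\tilde\Psi}\sum_rk^{-r}b_r ,$$
where the sum is finite and $b_r$ is an almost holomorphic extension of $P_r^ta$. The $b_r$ are independent of $k$ and locally bounded in $C^\infty$, uniformly in $y$.

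For $r\le N$, Lemma 3 gives $P_r^ta-A_r^ta=O(|z-y|^N)$. Jets of extensions are determined by their restrictions, so on the contour
$$b_r-\widetilde{A_r^ta}=O\big(|z-y|^N+|\xi|^N\big).$$
By (A2) and (7), these differences contribute $O(k^{n-N/2})\|v\|$. The terms with $r>N$ obey the same bound. This proves (8). ∎

**Completion of (b) and (c).** Transpose the operators (1) with respect to $\mu$. We obtain $\bar z^l$ and
$$-\big(\nu\partial_{\bar l}+\Phi'_{\bar l}+\nu\Psi'_{\bar l}\big).$$
Hence the transpose of $\mathsf L_f$ is a left multiplication operator for $\star'$; compare [K2, §4]. Its value on $1$ is $\beta f$, so
$$\mathsf L_f^t(g\mu)=(\beta f\star'g)\,\mu.\tag{9}$$
Proposition 6 with $\rho=g\mu$ now gives
$$T_k(g)Q_k(f)\equiv T_k(\beta f\star'g).$$
Taking $g=1$ gives $Q_k(f)\equiv T_k(\beta f)$. Substituting this back, and using the invertibility of $\beta$, gives the product formula in (b). ∎

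**Proof of (d).** The Serre pairing is $\int_Mu\wedge u'$. It identifies $\mathcal H_k$ with the dual of $\mathcal H'_k$ with uniformly equivalent norms. Indeed, the conjugate Hodge star of a harmonic form $u$ is closed, has comparable norm, and pairs with $u$ to a fixed nonzero multiple of $\|u\|^2$.

Since $e^{\varphi'_k}=me^{-\varphi_k}$, transposition in local coordinates gives
$$(e^{\varphi_k}A_re^{-\varphi_k})^t=e^{\varphi_k'}(m^{-1}A_r^tm)e^{-\varphi'_k}.$$
By (9), it follows that
$$\int_M D_f^Nu\wedge u'=\int_M u\wedge D'^N_{\beta f}u'.$$
Take $u,u'$ harmonic and apply (6) on both sides. As $N$ is arbitrary, $Q_k'(\beta f)^t\equiv Q_k(f)\equiv T_k(\beta f)$. ∎

## 6. Trace and irreducibility

We use the algebraic index theorem of Fedosov and Nest–Tsygan [F, NT], in the following form. The product $\star$ has a canonical trace $\operatorname{Tr}$ with values in $\mathbb C((\nu))$. Every idempotent matrix of functions, with image bundle $\mathcal V$, lifts to a $\star$-idempotent matrix $\mathsf e$, and
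$$\operatorname{Tr}\mathsf e=\int_M\operatorname{ch}(\mathcal V)\,e^{\theta}\hat A(M),\qquad \theta\in\pm\frac{[\omega]}{2\pi\nu}+H^2(M,\mathbb C)[[\nu]].\tag{10}$$
The class $\theta$ depends only on $\star$, and the sign convention will not matter. Put $\tau=\operatorname{Tr}/\operatorname{Tr}1$.

By (A1) and the Hirzebruch–Riemann–Roch theorem,
$$d_k:=\dim\mathcal H_k=\Big(\frac k{2\pi}\Big)^n\Big|\int_M\frac{\omega^n}{n!}\Big|\,\big(1+O(k^{-1})\big).\tag{11}$$

**Proof of (e).** Let $b_1,\dots,b_s$ be the components of an embedding $M\to\mathbb R^s$. Given $f\in C^\infty(M)$, choose the constant $c$ so that $(f-c)\omega^n$ is exact. Since $\omega$ is nondegenerate, this form equals $d(\alpha\wedge\omega^{n-1})$ for some $1$-form $\alpha=\sum a_j\,db_j$. Thus $f-c$ is a constant multiple of $\sum\{a_j,b_j\}$.

Applying this order by order in $\nu$, we can write every formal symbol as
$$f=c(\nu)+\nu^{-1}\sum_j[a_j,b_j]_\star,\qquad a_j\in C^\infty(M)[[\nu]],\quad c(\nu)\in\mathbb C[[\nu]].\tag{12}$$
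Every normalized trace takes the value $c(\nu)$ on $f$. So $\tau$ is unique and $c(\nu)=\tau(f)$. Now apply $Q_k$ to (12) and take the matrix trace. The commutators contribute zero, and the errors remain $O(k^{-\infty})$ by (11). ∎

**Proof of (f).** Since $T_k(f)^*\equiv T_k(\bar f)$, we may assume that $S_k$ is self-adjoint. By (c), $[S_k,Q_k(f)]\equiv0$ for every formal symbol $f$. We must show that the diameter of the spectrum of $S_k$ is $O(k^{-\infty})$.

Suppose not. By (11), along a subsequence two consecutive eigenvalues of $S_k$ differ by at least $k^{-A}$, for some fixed $A$. We work along this subsequence. Let $\pi_k$ be the spectral projection for one side of this gap, with the side chosen so that its rank $r_k$ satisfies $1\le r_k\le d_k/2$.

Computing in an eigenbasis gives the Hilbert–Schmidt bound
$$\|[\pi_k,R]\|_{HS}\le k^A\|[S_k,R]\|_{HS}$$
for every operator $R$. Hence $[\pi_k,Q_k(f)]\equiv0$. So $f\mapsto\pi_kQ_k(f)\pi_k$ is a unital representation on $\pi_k\mathcal H_k$ modulo $\equiv$. Applying it to (12) gives
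$$\operatorname{tr}\big(\pi_kQ_k(f)\pi_k\big)\equiv r_k\,\tau(f)|_{\nu=1/k}.\tag{13}$$

Take a bundle on $S^{2n}$ representing the Bott generator, and pull it back by a map $M\to S^{2n}$ of degree one. The resulting bundle $\mathcal V$, of some rank $r$, has $\operatorname{ch}\mathcal V=r\pm[\mathrm{pt}]$. By (10), the corresponding idempotent has $\tau(\mathsf e)=r\pm1/\operatorname{Tr}1$.

Let $R_k=\pi_kQ_k(\mathsf e)\pi_k$, defined entrywise. Equations (10), (11) and (13) give
$$\operatorname{tr}R_k=r\,r_k\pm\frac{r_k}{d_k}\big(1+O(k^{-1})\big).$$
Since $1/d_k\le r_k/d_k\le1/2$, this number is at distance at least $ck^{-n}$ from $\mathbb Z$.

On the other hand, $R_k^2\equiv R_k$. So each of the $O(k^n)$ eigenvalues of $R_k$ is within $O(k^{-\infty})$ of $0$ or $1$, and $\operatorname{tr}R_k$ is within $O(k^{-\infty})$ of $\mathbb Z$. This is a contradiction.

For the last assertion of (f), write a second inner product as $\langle S_k\cdot,\cdot\rangle_k$. The adjointness condition says that $S_kT_k(f)\equiv T_k(f)S_k$, so $S_k$ is scalar modulo $\equiv$. ∎

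This completes the proof of the Theorem.

## 7. Comparison with the earlier quantizations

**Flag manifolds.** In the setting of [K2, §11], Propositions 3 and 5 of [K2] write every $K$-finite function as a finite sum $f=\sum a_j(\nu)f_j$. Here the $a_j$ are rational and regular at $0$, and $\mathsf L_{f_j}=\nu^{d(j)}l^{(\nu)}_{u_j}$ is polynomial in $\nu$.

By the corollary to Proposition 1 of [K2], for large $N$ the operator $D^N_{f_j}$ is $k^{-d(j)}$ times the holomorphic action on $L^k$ of the enveloping algebra element $u_j$. So by (c), $Q_k(f)$ can be taken to be exactly Karabegov's operator $\rho_{1/k}(f)$. Parts (e) and (d) extend his trace formula [K2, (7)] and his duality theorem [K2, Theorem 9].

The Theorem also applies to every $C^2$-small perturbation of the metric of $L$ in these examples, and to nondegenerate line bundles on arbitrary complex tori.

**Toeplitz operators on harmonic forms.** The next proposition applies to $S_k(f)=\Pi f\Pi$ for any auxiliary metric.

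**Proposition 7.** *Let $0<q<n$. Let $S_k$ be unital positive linear maps from $C^\infty(M)$ to Hilbert space operators, such that $\|S_k(f)\|\to\sup|f|$ and*
$$S_k(f)S_k(g)=S_k(fg)+k^{-1}S_k\big(C_1(f,g)\big)+o(k^{-1}).$$
*Then $C_1$ is not the first coefficient of a star product with separation of variables for $\pm\omega$, nor of the opposite of one.*

*Proof.* For such a product, (5) gives $C_1(f,f)=\pm\sum\Phi^{\bar lj}f_{\bar l}f_j$, where $(\Phi^{\bar lj})$ is the inverse Levi matrix. This quadratic form is indefinite. So for some real $f$, the real function $a=C_1(f,f)$ has a positive maximum.

The maps $S_k$ extend to positive unital maps on $C(M)$. Kadison's inequality $S_k(f)^2\le S_k(f^2)$ then gives $S_k(a)\le o(1)$. For $c=\sup|a|$ we obtain $0\le S_k(a+c)\le c+o(1)$. Taking norms and letting $k\to\infty$ gives $\max a+c\le c$, a contradiction. ∎

## References

[AL] A. Alekseev, A. Lachowska, *Invariant ∗-products on coadjoint orbits and the Shapovalov pairing*, Comment. Math. Helv. 80 (2005).

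[BMS] M. Bordemann, E. Meinrenken, M. Schlichenmaier, *Toeplitz quantization of Kähler manifolds and gl(N), N→∞ limits*, Comm. Math. Phys. 165 (1994).

[BS] R. Berman, J. Sjöstrand, *Asymptotics for Bergman–Hodge kernels for high powers of complex line bundles*, arXiv:math/0511158.

[CLLY] K. Chan, N. C. Leung, Q. Li, Y. Yau, *Quantization of Kähler manifolds via differential operators*, arXiv:2511.16889.

[EG] M. Eastwood, M. Ginsberg, *Duality in twistor theory*, Duke Math. J. 48 (1981).

[F] B. Fedosov, *Deformation Quantization and Index Theory*, Akademie Verlag, 1996.

[G] A. Galasso, *Strict quantization for compact pseudo-Kähler manifolds and group actions*, SIGMA 21 (2025), 048.

[GH] A. Galasso, C.-Y. Hsiao, *Toeplitz operators on CR manifolds and group actions*, arXiv:2108.11061.

[HM] C.-Y. Hsiao, G. Marinescu, *Berezin–Toeplitz quantization for lower energy forms*, arXiv:1411.6654.

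[K1] A. Karabegov, *Deformation quantizations with separation of variables on a Kähler manifold*, Comm. Math. Phys. 180 (1996).

[K2] A. Karabegov, *Pseudo-Kähler quantization on flag manifolds*, Comm. Math. Phys. 200 (1999); numbering as in arXiv:dg-ga/9709015.

[K3] A. Karabegov, *Strict deformation quantization on a pseudo-Kähler orbit of a compact Lie group*, Funct. Anal. Appl. 32 (1998).

[KS] A. Karabegov, M. Schlichenmaier, *Identification of Berezin–Toeplitz deformation quantization*, J. Reine Angew. Math. 540 (2001).

[MM1] X. Ma, G. Marinescu, *The first coefficients of the asymptotic expansion of the Bergman kernel of the spin$^c$ Dirac operator*, Internat. J. Math. 17 (2006); numbering as in arXiv:math/0511395.

[MM2] X. Ma, G. Marinescu, *Holomorphic Morse Inequalities and Bergman Kernels*, Birkhäuser, 2007.

[NT] R. Nest, B. Tsygan, *Algebraic index theorem*, Comm. Math. Phys. 172 (1995).

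[S] M. Schlichenmaier, *Deformation quantization of compact Kähler manifolds by Berezin–Toeplitz quantization*, arXiv:math/9910137.

[Sc] P. Schmitt, *Strict quantization of coadjoint orbits*, arXiv:1907.03185.

[Sj] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).
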